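\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Multiple Packing Densities of Convex Polygons:\\ Aperiodicity and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-fold translative packing density $\delta_T^k(K)$ of a convex disk $K$ is attained by a lattice when $k=1$, and for every $k$ when $K$ is a triangle. We prove that for every sufficiently large $k$ there is a centrally symmetric convex polygon with rational vertices for which $\delta_T^k(K)$ is attained by no periodic packing. We also prove that, for each such fixed $k$, no algorithm can decide whether $\delta_T^k(K)$ equals a given rational number.
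\end{abstract}

\section{Introduction}

Let $K$ be a convex disk of area $|K|$, and let $X$ be a multiset in $\R^2$. The family $K+X$ is a \emph{$k$-fold translative packing} if no point is interior to more than $k$ of its members, and a \emph{$k$-fold translative tiling} if almost every point belongs to exactly $k$ of them. It is \emph{periodic} if $X$ is invariant under two independent translations. Writing $M(K,k,l)$ for the largest size of a $k$-fold translative packing contained in $[0,l]^2$, we put
$$\delta_T^k(K)=\limsup_{l\to\infty}\frac{M(K,k,l)\,|K|}{l^2}.$$
Restricting $X$ to lattices gives the density $\delta_L^k(K)$.

Rogers \cite{rogers} proved that $\delta_T^1(K)=\delta_L^1(K)$ for every convex disk; for centrally symmetric disks this also follows from the hexagon bound of L.~Fejes T\'oth \cite{fejes}. Sriamorn \cite{sriamorn1,sriamorn2} proved that a triangle $T$ satisfies
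$$\delta_T^k(T)=\delta_L^k(T)=\frac{2k^2}{2k+1}\qquad\text{for every }k.$$
How much of this survives for other disks? Lattices alone do not suffice, since Heppes \cite{heppes1,heppes2} found a double packing of circles that is denser than every double lattice packing. His packing is still periodic, and the theory of multiple tilings suggests that periodicity might persist. Indeed, by the work of Kolountzakis \cite{kol} and Liu \cite{liu}, every multiple translative tiling by a convex polygon other than a parallelogram is periodic, and one can decide in polynomial time whether a convex polygon has a multiple translative tiling \cite{kol2}. Aperiodicity and undecidability for translates of one shape are known for non-convex tiles in higher dimensions \cite{gt,dl}. We show that both occur for multiple packings of one convex polygon in the plane.

\begin{thm}\label{aperiodic}
For every sufficiently large $k$ there is a centrally symmetric convex polygon $K$ with rational vertices such that every periodic $k$-fold translative packing with $K$ has density strictly less than $\delta_T^k(K)$.
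\end{thm}

\begin{thm}\label{undecidable}
Fix a sufficiently large $k$. No algorithm decides, given a centrally symmetric convex polygon $K$ with rational vertices, whether $\delta_T^k(K)=|K|$.
\end{thm}

The equation $\delta_T^k(K)=|K|$ says that the best packings use one translate per unit area. For $k=1$ it is decidable, by the hexagon bound and Tarski's decision procedure.

Both theorems come from a simulation. A \emph{polyhedral relation} is a bounded set
$$\Gamma=\bigcup_{i=1}^m\{\mathbf y\in\R^{2n}:A_i\mathbf y\le b_i\},$$
where the $A_i$ are integer matrices and the $b_i$ are rational vectors. An \emph{orbit} of $\Gamma$ is a sequence $(\mathbf z_j)_{j\in\Z}$ in $\R^n$ with $(\mathbf z_j,\mathbf z_{j+1})\in\Gamma$ for all $j$.

\begin{thm}\label{simulation}
Fix $A_1,\dots,A_m$. For every sufficiently large $k$ there is an algorithm which, given $b_1,\dots,b_m$ defining a polyhedral relation $\Gamma$, produces a centrally symmetric convex polygon $K$ with rational vertices such that
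\begin{enumerate}[(a)]
\item $\delta_T^k(K)\le|K|$, with equality if and only if $\Gamma$ has an orbit;
\item if some periodic $k$-fold translative packing with $K$ has density $|K|$, then $\Gamma$ has a periodic orbit.
\end{enumerate}
\end{thm}

The proof consists of the following steps.
\begin{itemize}
\item We construct a polygon $K_0$ whose only $k$-fold translative tiling, up to translation, is $K_0+\Z^2$ (Section \ref{tile}). The polygon $K$ is obtained by slightly moving and bending its edges (Section \ref{polygon}).
\item Two pairs of edges are left in place. They force certain parallelograms attached to the translates to form a multiple packing wherever $X$ is close to a lattice. This gives $\delta_T^k(K)\le|K|$, and equality leaves essentially only the freedom to shift the translates horizontally (Lemma \ref{global}).
\item Every other pair of edges imposes an inequality on these shifts. Together, the inequalities force successive rows of the packing to record an orbit of $\Gamma$ (Lemmas \ref{phase} and \ref{decode}).
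\end{itemize}
The parallelograms play the role of the stair polygons in \cite{sriamorn2}. The tiling property of $K_0$ is an instance of Bolle's criterion \cite{bolle}, and we prove uniqueness by the Fourier method of \cite{kol}. The use of piecewise affine dynamics as a source of aperiodicity and undecidability follows Kari \cite{kari1,kari2} and Blondel et al.\ \cite{blondel}, and rests on a theorem of Hooper \cite{hooper}.

\begin{rem}
Our threshold for $k$ is very large, and we do not know whether the theorems hold for $k=2$. The densest packings that we construct are invariant under one horizontal translation, so it is the second period that is excluded.
\end{rem}

\section{Systems of Inequalities}\label{systems}

\begin{defn}
A \emph{system} is a finite list of conditions on finitely many sequences $x_\sigma:\Z\to\R$, called \emph{variables}. Each condition is required for all $j\in\Z$ and has one of the forms
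\begin{enumerate}[({S}1)]
\item $x_\sigma(j)\le x_\tau(j+\nu)+\gamma$, where $\nu\in\{-1,0,1\}$ and $\gamma\in\mathbb Q$;
\item $\min\{x_1(j),x_2(j)\}\le x_3(j)$;
\item $\frac12(x_1(j)+x_2(j))\le x_3(j)$;
\item $\frac12(x_1(j)+x_2(j))\ge x_3(j)$.
\end{enumerate}
In the last three, the \emph{ternary} conditions, the subscripts $1,2,3$ stand for the variables concerned. A \emph{link} is a pair of conditions (S1) that expresses $x_\sigma(j)=x_\tau(j+\nu)$.
\end{defn}

Given an integer $n_\sigma$ for each variable, define the \emph{offset} of a condition to be $n_\tau-n_\sigma+\nu-3$ for (S1), $n_3-n_1$ for (S2) and (S3), and $n_2-n_3$ for (S4).

\begin{lem}\label{normal}
To $\Gamma$ one can associate a system and integers $n_\sigma$ with the properties below. Only the constants $\gamma$ depend on the $b_i$; they are computable from the $b_i$ and lie in $[-1,1]$.
\begin{enumerate}[(a)]
\item An orbit yields a solution with values in $[-1,1]$. A solution yields an orbit, which is periodic if all differences $x_\sigma-x_\tau$ are periodic.
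\item Every variable belongs to a link. The variables within a condition are distinct, and no variable occurs in two ternary conditions.
\item In every ternary condition $n_2=n_1+3$. The offsets of the conditions are at least $80$ apart from each other and from $0$. For some link the number $A_0=|n_\tau-n_\sigma+\nu|$ is odd.
\end{enumerate}
\end{lem}

\begin{proof}
Introduce a variable $x_o$ with the link $x_o(j)=x_o(j+1)$, and measure all variables relative to $x_o$. Two conditions (S1) prescribe a constant value. Conditions (S3) and (S4) express means, and hence also sums, through the equation $\frac12(x+y)=\frac12(z+x_o)$.

Take $2n$ variables for the coordinates of $(\mathbf z_j,\mathbf z_{j+1})$, and tie the second half to the first by links with $\nu=1$. Form the entries of $A_i(\mathbf z_j,\mathbf z_{j+1})-b_i$, and let $y_i$ be a variable bounded below by all these entries. Finally, express $\min_iy_i\le x_o$ by a chain of conditions (S2). Every solution gives an orbit. Every orbit gives a solution with $x_o=0$ whose values have a computable bound. Multiplying all $b_i$ by a small positive rational number only rescales $\Gamma$, so we may assume that these values and the constants lie in $[-1,1]$. This proves (a).

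Now give each condition that is not part of a link new variables of its own, linked to the old ones. Then replace each link by a path of three links through two new variables, with the shift $\nu$ on the middle link. This gives (b). Assign to the variables distinct positive integers $e$, except that the first two variables of a ternary condition share their number. Put $n_\sigma=100\cdot2^{e}$, adding $3$ for the second variable of a ternary condition. Each offset is within $7$ of a number $100(2^{e}-2^{e'})$ with $e\ne e'$, and different conditions give different ordered pairs $(e,e')$. This separates the offsets. A middle link with $\nu=1$ supplies $A_0$.
\end{proof}

The inequalities produced by a polygon are invariant under $\Z^2$, so we need a device that distinguishes the variables. Choose a prime $P\ge5$ and a \emph{slot} $i_\sigma\in\Z/P$ for each variable, so that the differences $i_\sigma-i_\tau$ $(\sigma\ne\tau)$ are nonzero and pairwise distinct. Powers of $2$ will do when $P$ is large. Give the slots $i_1,i_2,i_3$ of a ternary condition the \emph{marks} $1,1,-1$ in cases (S2) and (S3), and $-1,-1,1$ in case (S4). All other residues have mark $0$.

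Choose distinct rational numbers $c_i$ $(i\in\Z/P)$, the \emph{code}, each within $1/100$ of the mark of $i$. With $\Delta_i=c_{i+1}-c_i$, we require that
\begin{enumerate}[({C}1)]
\item for each $a\ne0$, the $P$ numbers $c_{i+a}-c_i$ are distinct;
\item $\Delta_i+\Delta_{i'}=\Delta_{j}+\Delta_{j+1}$ only if $\{i,i'\}=\{j,j+1\}$.
\end{enumerate}
These requirements exclude only finitely many hyperplanes.

Finally, we list the \emph{special edges} that our polygon must have. There is one for each condition of the system, and there are $P+1$ \emph{code edges} for each $a\in\{1,2\}$. Each comes with a length $\ell$, an offset $r$, and two residues $\bar d,\bar w$ modulo $P$:
$$
\begin{array}{l|cccc}
 &\ell&r&\bar d&\bar w\\ \hline
\text{(S1)}&3&n_\tau-n_\sigma+\nu-3&i_\tau-i_\sigma&0\\
\text{(S2), (S3)}&2&n_3-n_1&i_2-i_1&i_3-i_1\\
\text{(S4)}&2&n_2-n_3&i_2-i_1&i_2-i_3\\
\text{code edges}&3&\text{free}&a&0
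\end{array}
$$
The free offsets are chosen so that all offsets remain at least $80$ apart from each other and from $0$.

\section{The Construction of the Tile $K_0$}\label{tile}

For a concave piecewise linear function $F$ on $[-h,h]$ with $F(y)+F(-y)>0$, let
$$K(F)=\{(x,y):|y|\le h,\ -F(-y)\le x\le F(y)\}.$$
This is a centrally symmetric convex polygon. The edges on the graph of $F$ are its \emph{right edges}.

\begin{defn}\label{admissible}
A polygon $K_0=K(F_0)$ with vertices in $(\pm\frac13,0)+\Z^2$ is \emph{admissible} if the following hold.
\begin{enumerate}[(a)]
\item We have $h\equiv1\pmod{6A_0}$ and $F_0(\pm h)=\frac12\pm\frac h6$. There is a right edge over $[-1,1]$, the \emph{central edge}, and $F_0(\pm1)=\frac W2\pm\frac16$, where $W$ is an odd multiple of $P$.
\item Each special edge is a right edge over the interval $[y_0,y_0+3\ell]$, where $y_0$ is the integer with $r-2y_0\in\{7,8\}$. It is parallel to a primitive vector $d=(d_1,3)$, and its line contains $w/2$ for a vector $w=(w_1,r)\in\Z^2$. Here $d_1\equiv\bar d$ and $w_1\equiv\bar w\pmod P$. We put $q=w+d$.
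\item For every other right edge, called \emph{plain}, the sum $w=(w_1,w_2)$ of its endpoints lies in $\Z^2$, and we put $q=w$. There are four plain edges, the \emph{bounding edges}, over $\pm[1,2]$ and $\pm[2,3]$, with $w_1\equiv0\pmod P$. There is a plain edge over $[3,4]$ with $w_1\equiv1\pmod P$.
\item If $q,q'$ belong to the two edges of a link, or to the bounding edges over $\pm[1,2]$, then $q+q'$ and $(W,0)$ generate $P\Z\times\{0\}$.
\item Some coset $Q_0+\Z^2$ contains five vertices with the following property. If $N_0$ is the product of the doubled areas of the ten triangles they span, then every coset of $N_0\Z^2$ in $Q_0+\Z^2$ contains a vertex.
\end{enumerate}
\end{defn}

The central edge is plain, with $w=(W,0)$.

Conditions (a)--(c) imply that $K_0+\Z^2$ is a $|K_0|$-fold tiling. Indeed, a plain edge $E$ coincides with $-E+w$. For a special edge, the segments $E+\Z d$ and $-E+w+\Z d$ cover the same line, each family $\ell$ times. The two horizontal edges have length $1$ and lie at integer heights. Hence the covering multiplicity has no jumps, and it equals its mean value $|K_0|$.

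\begin{lem}\label{exists}
For every sufficiently large $k$ there is an admissible polygon of area $k$.
\end{lem}

\begin{proof}
We first construct $G=F_0-W/2$, independently of $W$. At its breakpoints $G$ will take values in $\frac16+\Z$ or $-\frac16+\Z$, and we call this the sign of the breakpoint.

The intervals of the special edges are disjoint from each other and from $[-4,4]$. Take $h_1$ large. As breakpoints in $[-h_1,h_1]$ use all nonzero integers that are not interior to these intervals. Put $G(\pm1)=\pm\frac16$, and let the sign change across every plain edge and stay the same across every special edge. Then $w\in\Z^2$ for plain edges, and the congruences in (c) can be met by choosing $G(\pm2),G(\pm3),G(4)$ in turn.

On a special edge put $G(y)=\omega/2+d_1(y-r/2)/3$ with integers $\omega,d_1$, so that $w_1=W+\omega$. Then $6G(y_0)=3\omega-(r-2y_0)d_1$. This has the required residue $\pm1$ modulo $6$ for a suitable nonzero class of $d_1$ modulo $3$ and a suitable parity of $\omega$. As $P\ge5$, we can also have $d_1\equiv\bar d$ and $\omega\equiv\bar w\pmod P$. Choose the remaining values of $G$ arbitrarily with the correct signs.

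Now subtract $N(y^2-1)$ from the value at every breakpoint $y$, where $N$ is a large multiple of $P$. The signs and the congruences are preserved, and the slopes become strictly decreasing.

Pick five breakpoints of one sign, which determine $N_0$. We can extend $G$ by a plain edge ending at any further integer height, with any value of the opposite sign that is small enough. Finitely many such extensions give (e). Then fix a large $h\equiv1\pmod{6A_0}$, and extend $G$ in the same way to $[-h+2,h-3]$, with negative sign at $-h+2$ and positive sign at $h-3$.

For a pair of edges in (d), the vectors $q,q'$ have opposite second coordinates $\pm A$, and
$$q+q'=(2W+n_0,0),\qquad n_0=2G(A/2)+2G(-A/2).$$
The integer $n_0$ is divisible by $P$. It is negative, because $G(y)<y/6$ for $|y|>1$. So (d) holds whenever $W/P\equiv1$ modulo twice the product of the numbers $|n_0|$. Let $W$ run through this arithmetic progression.

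Put $F_0=W/2+G$ on $[-h+2,h-3]$, define $F_0(\pm h)$ by (a), and add the two breakpoints
$$F_0(h-1)=Z\in\tfrac13+\Z,\qquad F_0(1-h)=Z'\in\tfrac23+\Z .$$
If $Z,Z'=\frac38W+O(1)$ and $W$ is large, then $F_0$ is concave and $K_0$ is admissible. Its area is an integer, being the multiplicity of a tiling, and it equals
$$\left(2h-\tfrac72\right)W+3Z+2Z'+\text{const}.$$
Given a large $k$, choose $W,Z,Z'$ so that the area is $k+O(1)$. Then correct it to $k$ by changing $Z$ and $Z'$ by bounded integers.
\end{proof}

From now on $K_0$ is a fixed admissible polygon of area $k$. We write $\mu$ for the counting measure of a multiset $X$.

\begin{lem}\label{unique}
If $K_0+X$ is a $k$-fold tiling, then $X$ is a translate of $\Z^2$.
\end{lem}

\begin{proof}
Take the gradient of $\mu*1_{K_0}=k$. Length measures on nonparallel segments are mutually singular. So for each edge $E=[Q,Q']$, the convolutions of $\mu$ with the length measures on $E$ and on $-E$ agree. Differentiating along $E$ gives
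$$\mu*(\delta_Q+\delta_{-Q})=\mu*(\delta_{Q'}+\delta_{-Q'}).$$
Thus, if $\xi$ lies in the support of the Fourier transform $\hat\mu$, then $\cos(2\pi\xi\cdot Q)$ is the same for all vertices $Q$. That is, $\xi\cdot Q\equiv\pm\vartheta\pmod1$ for some $\vartheta$.

Three of the five vertices in (e) give the same residue, so $N_0\xi\in\Z^2$. By (e), we then have $\xi\cdot Q\equiv\pm\vartheta$ for all $Q\in Q_0+\Z^2$, where we may take $Q_0=(\pm\frac13,0)$. Suppose that $\xi\notin\Z^2$. Then $\xi\cdot\Z^2$ has exactly two elements modulo $1$. Hence $2\xi\in\Z^2$ and $2\xi\cdot Q_0\equiv2\vartheta\equiv\frac12$, which is impossible since $2\xi\cdot Q_0\in\frac13\Z$.

So $\hat\mu$ is supported on $\Z^2$. For a Schwartz function $\varphi$ with $\hat\varphi$ of compact support, $\mu*\varphi$ is bounded and has finite spectrum in $\Z^2$. It is therefore a $\Z^2$-periodic trigonometric polynomial. It follows that $\mu$ is $\Z^2$-periodic, and it has mass $k/|K_0|=1$ in each period cell.
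\end{proof}

\section{The Construction of the Polygon $K$}\label{polygon}

We choose a large square integer $B$, then a much larger integer $M$, and last a small rational $\eps>0$. These choices will not depend on the constants $\gamma\in[-1,1]$.

Each right edge receives a parameter $s$, and each special edge also a parameter $t$.
\begin{itemize}
\item The central edge has $s=0$, the bounding edges have $s=2$, and all other plain edges have $s=4B$.
\item For $a=1,2$, arrange the numbers $B(c_{i+a}-c_i)$ and $\pm10PB$ in increasing order. To each of the $P+1$ consecutive pairs $D_1<D_2$ assign one of the code edges for $a$, with $t=\frac12(D_1+D_2)$ and $s=\frac12(D_2-D_1)-2$.
\item An edge of type (S1) has $s=\sqrt B$ and $t=B(c_{i_\tau}-c_{i_\sigma})-s-\gamma$.
\item A ternary edge has $s=B\left|\frac12(c_{i_1}+c_{i_2})-c_{i_3}\right|$. It has $t=B(c_{i_2}-c_{i_1})$ in case (S2), and $t=0$ otherwise.
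\end{itemize}
Define a concave function $f_E$ on $\R$ for each right edge $E$ by
$$
\begin{array}{rcll}
f_E&=&-\frac s2&\text{for plain edges},\\[3pt]
f_E(\frac r2+z)&=&\frac s2+\frac{tz}3-M(|z|-2)_+&\text{for }\ell=3,\\[3pt]
f_E(\frac r2-\frac34+z)&=&-\frac s2+\frac{tz}3-M(|z|-\frac74)_+&\text{for (S2)},\\[3pt]
f_E(\frac r2-\frac34+z)&=&-\frac s2+\frac M4-M(|z|-1)_+&\text{for (S3), (S4)}.
\end{array}
$$
In terms of $z$, the edge $E$ covers $[-\frac72,\frac72]$ when $\ell=3$, and $[-\frac{11}4,\frac{11}4]$ when $\ell=2$. Let $F_E$ be the affine function that agrees with $F_0$ on $E$, and put
$$F=\min_E\,(F_E+\eps f_E),\qquad K=K(F).$$
On the interval of $E$ we have $F=F_E+\eps f_E$, except within $O(\eps)$ of its ends. The vertices of $K$ are rational and computable from the constants $\gamma$.

For $u:\Z^2\to\R$ and $p\in\Z^2$, we associate with a plain edge the inequality
\begin{equation}\label{plain}
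u(p)\le u(p+w)+s,
\end{equation}
with a special edge of length $\ell=3$ the inequality
\begin{equation}\label{interval}
\min\{u(p),\,u(p+d)-t\}+s\le\max\{u(p+w),\,u(p+w+d)-t\},
\end{equation}
and with a ternary edge the two inequalities
\begin{align}
\Psi\big(u(p),\,u(p+d)-t\big)&\le u(p+w)+s-\tfrac t2,\label{T1}\\
u(p+d)&\le\Psi^*\big(u(p+w),\,u(p+w+d)-t\big)+s+\tfrac t2.\label{T2}
\end{align}
Here $\Psi=\min$ and $\Psi^*=\max$ in case (S2), and both are the arithmetic mean in cases (S3) and (S4).

These inequalities arise as follows. Place translates of $K$ at the points $p+(\eps u(p),0)$, and consider the horizontal line at height $y$ above $p$. For a special edge $E$, the right endpoint of the chord of the translate $p+nd$ and the left endpoint of the chord of the translate $p+w+nd$ are displaced from a common point by $\eps\rho_n$ and $\eps\lambda_n$, where
\begin{equation}\label{ends}
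\begin{aligned}
\rho_n&=u(p+nd)+f_E(y-3n),\\
\lambda_n&=u(p+w+nd)-f_E(r+3n-y).
\end{aligned}
\end{equation}
Exactly $\ell$ right endpoints and $\ell$ left endpoints take part. Near the ends of $E$ the true chords may be shorter than (\ref{ends}) indicates.

\begin{lem}\label{sufficient}
If $|u|\le2B$ and (\ref{plain})--(\ref{T2}) hold for all edges and all $p$, then the translates of $K$ by the points $p+(\eps u(p),0)$ form a $k$-fold packing.
\end{lem}

\begin{proof}
On a horizontal line of non-integer height, the chords of $K_0+\Z^2$ cover almost every point $k$ times. It suffices to pair each right endpoint with a coincident left endpoint so that, after the displacement, the right endpoint is not to the right of its partner. The multiplicity can then only decrease. For a plain edge, pair $p$ with $p+w$ and use (\ref{plain}). Below, $O(1)$ is independent of $M$.

Let $\ell=3$ and $y=\frac r2+z$. After replacing $p$ by some $p+nd$ we may assume $0\le z\le3$. The indices $0$ and $1$ take part on both sides, and (\ref{interval}) gives $\min\{\rho_0,\rho_1\}\le\max\{\lambda_0,\lambda_1\}$. Pair these two endpoints. The third index on each side has $|z-3n|\ge3$, so the third $\rho$ is at most $-M+O(1)$ and the third $\lambda$ is at least $M-O(1)$. Every $\rho_n$ is at most $O(1)$ and every $\lambda_n$ is at least $-O(1)$. So each of the two third endpoints can be paired with the remaining endpoint of the other side.

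Let $\ell=2$ and $y=\frac r2-\frac34+z$. The profile of $\rho_n$ is centered at $z=3n$ and that of $\lambda_n$ at $z=3n+\frac32$. We need $\min\rho\le\min\lambda$ and $\max\rho\le\max\lambda$. If $z\notin[1,2]+3\Z$, then one of the two right endpoints has $|z-3n|>2$, and it is smaller than every $\lambda_n$ by at least $M/4-O(1)$. Otherwise we may assume $z\in[1,2]$. In case (S2),
\begin{equation}\label{mincase}
\min\{\rho_0,\rho_1\}-\lambda_0\le\min\{u(p),u(p+d)-t\}-u(p+w)-s+\tfrac t2,
\end{equation}
with equality for $\frac54\le z\le\frac74$. In the other two cases,
\begin{equation}\label{meancase}
\tfrac12(\rho_0+\rho_1)-\lambda_0=\tfrac12\big(u(p)+u(p+d)\big)-u(p+w)-s.
\end{equation}
So (\ref{T1}) gives $\min\rho\le\lambda_0$. The other left endpoint is at distance at least $\frac52$ from the center of its profile, and it exceeds every $\rho_n$. Hence $\min\rho\le\min\lambda$. The inequality $\max\rho\le\max\lambda$ follows from (\ref{T2}) in the same way, with the two sides exchanged.
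\end{proof}

\begin{lem}\label{encode}
If the system has a solution with values in $[-1,1]$, then $\delta_T^k(K)\ge|K|$.
\end{lem}

\begin{proof}
Put $u(i,j)=Bc_i+x(i,j)$, where $x(i,j)=x_\sigma(j-n_\sigma)$ if $i\equiv i_\sigma\pmod P$, and $x(i,j)=0$ if $i$ is not a slot. The corresponding translates have density $|K|$, so it suffices to check the hypotheses of Lemma \ref{sufficient}. Inequality (\ref{plain}) is immediate. Let $p=(i,j)$.

For $\ell=3$ we have $w_1\equiv0\pmod P$, so (\ref{interval}) holds whenever
$$|B(c_{i+\bar d}-c_i)-t|\ge s+2.$$
This is always true for a code edge. For an edge of type (S1) it is true when $i\not\equiv i_\sigma$, by (C1) and the size of $B$. When $i\equiv i_\sigma$, condition (S1) says exactly that $u(p)+s\le u(p+w+d)-t$, which implies (\ref{interval}).

For a ternary edge we have $s\ge1.98B$ and $|t|\le0.02B$. If one of the three points in (\ref{T1}) or (\ref{T2}) has mark $0$, then the marks contribute at most $\frac32B$, and the inequality holds. Suppose that all three have nonzero marks. Two of the points differ by $d$ and two differ by $w$, and a difference of slots determines both slots. So the only possibilities are (\ref{T1}) for (S2) and (S3), with $p,\,p+d,\,p+w$ in the slots $i_1,i_2,i_3$, and (\ref{T2}) for (S4), with $p+w,\,p+w+d,\,p+d$ in the slots $i_1,i_2,i_3$. In these cases the terms in $B$ cancel. By the choice of $r$ and the relation $n_2=n_1+3$, what remains is the ternary condition itself.
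\end{proof}

\section{Packings of Density $|K|$}\label{extremal}

We now study arbitrary $k$-fold packings $K+X$. Let $D$ be a large constant depending only on $K_0$. Let $\eta>0$ be a small constant, chosen after $M$ and before $\eps$.

\begin{defn}
The multiset $X$ is \emph{regular at} a point $Y$ if, for some translate $\Lambda$ of $\Z^2$, the points of $\Lambda$ within distance $D$ of $Y$ can be matched with distinct points of $X$ at distance less than $\eta$, in such a way that all points of $X$ within distance $D-1$ of $Y$ are used.
\end{defn}

Near such a point we label the points of $X$ as $X_p=p+\eps(u(p),v(p))$, $p\in\Z^2$. Put
$$\psi(x,y)=x-\tfrac y6,\qquad w^-=\left(\tfrac{h-1}3,\,2h\right),\qquad w^+=w^-+(1,0).$$
Both horizontal edges of $K_0$ are given by $|\psi|\le\frac12$, and $\psi(w^-)=-\frac13$, $\psi(w^+)=\frac23$. So the top edge overlaps the bottom edges of both $K_0+w^-$ and $K_0+w^+$.

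For a right edge $E$ that is plain or has $\ell=3$, let $\kappa_E$ be the slope of $F_E+\eps f_E$, taken on $|z|\le2$ in the second case. Different edges have different slopes. Put $\phi_E=u-\kappa_Ev$.

\begin{lem}\label{necessary}
If $X$ is regular at $Y$, then the following hold for all $X_p$ within distance $D/2$ of $Y$.
\begin{enumerate}[(a)]
\item $v(p+w^\pm)\ge v(p)$.
\item The function $\phi_E$ satisfies (\ref{plain}) if $E$ is the central edge, a bounding edge or the edge over $[3,4]$. It satisfies (\ref{interval}) if $E$ is special with $\ell=3$.
\item Suppose that $v$ is constant. In case (S2), inequality (\ref{T1}) holds. In cases (S3) and (S4), inequality (\ref{T1}) holds if $1\le|u(p)-u(p+d)|\le B$, and (\ref{T2}) holds if $1\le|u(p+w)-u(p+w+d)|\le B$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a point $Q$ of an edge $E$ of $K_0$ generic if it lies on no lattice translate of an edge other than $\pm E$. All but finitely many points of $E$ are generic. A generic point lies on $\ell$ lattice translates of $E$ and on $\ell$ of $-E$, and it is interior to $k-\ell$ members of $K_0+\Z^2$. Here $\ell=1$ for the top edge and for the plain edges in (b). When $\eta$ and $\eps$ are small, the corresponding $k-\ell$ translates of $K$ contain a fixed neighborhood of $X_p+Q$. So no point of this neighborhood is interior to $\ell+1$ of the other $2\ell$ translates. This is uniform over any compact set of generic points.

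Taking a generic point in each of the two overlaps of the top edge gives (a). Moving a translate by $\eps(u,v)$ moves a boundary segment of slope $\kappa$ horizontally by $\eps(u-\kappa v)$. This gives (b) for plain edges. For $\ell=3$ take a generic point with $1<z<2$. There the four endpoints with indices $0,1$ lie on segments of slope $\kappa_E$, and (\ref{ends}) holds with $\phi_E$ in place of $u$. If (\ref{interval}) failed, then $\min\{\rho_0,\rho_1\}>\max\{\lambda_0,\lambda_1\}$, and four translates would overlap.

For (c), we must have $\min\{\rho_0,\rho_1\}\le\lambda_0$ at generic points with $1<z<2$. In case (S2), take such a point with $\frac54<z<\frac74$ and use the equality in (\ref{mincase}). In the other cases $\rho_0=\rho_1$ at
$$z=\frac32+\frac{u(p)-u(p+d)}{2M}.$$
For large $M$, the compact set $\frac1{2M}\le|z-\frac32|\le\frac B{2M}$ consists of generic points. So (\ref{meancase}) gives (\ref{T1}). Applying this to the packing $K-X$ gives (\ref{T2}).
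\end{proof}

\begin{defn}
A $k$-fold packing $K+X$ is \emph{tight} if $X$ is regular everywhere and has a labeling $X_p=p+\eps(u(p),v(p))$, $p\in\Z^2$, that agrees with the local labelings and satisfies
$$v(i,j)=v_j,\qquad v_{j+2h}=v_j,\qquad u(p+(W,0))=u(p).$$
\end{defn}

\begin{lem}\label{global}
We have $\delta_T^k(K)\le|K|$, and equality implies that a tight packing exists. Every periodic $k$-fold packing of density $|K|$ is tight, and for some $N\ge1$ its increments $u(p+(0,N))-u(p)$ do not depend on $p$.
\end{lem}

\begin{proof}
Consider the parallelogram and the vector
$$R=\{|\psi|\le W/2,\ |y|\le3Wh\},\qquad b=(2W-1)w^-+(W+1)w^+.$$
We have $\psi(b)=1$ and $b-(W,0)=(3W-1)w^-+w^+$. The lattice $\Lambda_0$ spanned by $(W,0)$ and $b$ has index $|R|$ in $\Z^2$. The translates $R+\Lambda_0$ tile the plane like a brick wall, and the only ones that touch $R$ are those by $\pm(W,0)$, $\pm b$ and $\pm(b-(W,0))$.

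Suppose that $X$ is regular at $Y$. The inequality for the central edge says that $\psi(X_{p+(W,0)}-X_p)\ge W$. By Lemma \ref{necessary}(a), the points $X_{p+b}$ and $X_{p+b-(W,0)}$ are at least $6Wh$ higher than $X_p$. So near $Y$ the parallelograms $R+X_p$, with $p$ in one coset of $\Lambda_0$, have disjoint interiors. Hence
\begin{equation}\label{bricks}
\mu*1_R\le|R|\quad\text{almost everywhere on }Y+K.
\end{equation}

Now let $K+X$ be any $k$-fold packing, and define
$$\theta=|K||R|-\mu*1_K*1_R.$$
Since $\mu*1_K\le k$ almost everywhere, $\theta$ is Lipschitz with a constant independent of $\eps$ and $X$, and $\theta\ge(|K|-k)|R|\ge-O(\eps)$. By (\ref{bricks}), we have $\theta(Y)\ge0$ whenever $X$ is regular at $Y$.

We claim that there is $\zeta>0$ such that, for all small $\eps$, the multiset $X$ is regular at $Y$ whenever $\theta\le\zeta$ within distance $1/\zeta$ of $Y$. Otherwise take counterexamples with $Y=0$ and $\zeta,\eps\to0$. The measures $\mu$ are uniformly locally bounded, so a subsequence converges vaguely to a counting measure $\mu_\infty$. It satisfies $\mu_\infty*1_{K_0}\le k$ and $(k-\mu_\infty*1_{K_0})*1_R\le0$, so it gives a $k$-fold tiling by $K_0$. By Lemma \ref{unique} it is a translate of $\Z^2$. Then the counterexamples are eventually regular at $0$, a contradiction.

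Thus every point with $\theta<0$ is within $1/\zeta$ of a point with $\theta>\zeta$. Let $S$ be a square of side $l$. Among the points with $\theta>\zeta$ within distance $1/\zeta$ of $S$, take a maximal $1$-separated set, of size $n$ say. Then $\int_S\theta_-\le O(\eps)\,n$. By the Lipschitz bound, $\int_S\theta_+\ge\zeta'n-O(l)$, with $\zeta'>0$ independent of $\eps$. For small $\eps$ this gives $\int_S\theta_-\le\frac12\int_S\theta_++O(l)$, and therefore
\begin{equation}\label{defect}
\frac13\int_S|\theta|\le\int_S\theta+O(l)=|K||R|\big(l^2-\mu(S)\big)+O(l).
\end{equation}
It follows that $\delta_T^k(K)\le|K|$. If equality holds, then (\ref{defect}) provides packings and disks of radii tending to infinity on which $\int|\theta|\to0$. A vague limit of suitable translates is a $k$-fold packing with $\theta\equiv0$. For a periodic packing of density $|K|$, (\ref{defect}) gives $\theta\equiv0$ directly.

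Suppose that $\theta\equiv0$. Then $X$ is regular everywhere, and equality holds in (\ref{bricks}). The maps that send a point of $X$ to the point of $X$ nearest to its translate by $(1,0)$, or by $(0,1)$, are commuting bijections. The resulting action of $\Z^2$ on $X$ is transitive and gives a global labeling. Equality in (\ref{bricks}) means that the parallelograms of each coset leave no gaps. Hence $\psi(X_{p+(W,0)}-X_p)=W$ and $v(p+b)=v(p)$. Since $b$ is a positive combination of $w^-$ and $w^+$, Lemma \ref{necessary}(a) gives $v(p+w^\pm)=v(p)$. So the packing is tight.

If $X$ is periodic, the action commutes with the periods and permutes the finitely many classes of points modulo the periods. So for some $N$ the difference $X_{p+(0,N)}-X_p$ is a fixed period.
\end{proof}

It remains to read a solution of the system from a tight packing. In the next two proofs, $C$ denotes constants that depend only on $K_0$, provided that $\eps$ is small. In particular they do not depend on $B$. Put $\Lambda_P=P\Z\times\Z$.

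\begin{lem}\label{phase}
Let $K+X$ be tight. After a translation, a shift of the labels and possibly the reflection $X\mapsto-X$, we have $|v_j|\le C$ and $u(i,j)=Bc_i+x(i,j)$, where the values of $x$ at adjacent lattice points differ by at most $C$.
\end{lem}

\begin{proof}
Let $E,E'$ be the bounding edges over $\pm[1,2]$ or over $\pm[2,3]$. Their vectors $w,w'$ have second coordinates $\pm A$, with $A=3$ or $5$. The quantities
$$\alpha(p)=\phi_E(p+w)-\phi_E(p)+2,\qquad\alpha'(p)=\phi_{E'}(p+w')-\phi_{E'}(p)+2$$
are nonnegative by Lemma \ref{necessary}. By tightness,
$$\sum_{i\bmod W}\big(\alpha(i,j)+\alpha'(i,j+A)\big)=W\big(4-(\kappa_E-\kappa_{E'})(v_{j+A}-v_j)\big).$$
The sum of the right side over any $2h$ consecutive values of $j$ is $8Wh$. Hence $\alpha,\alpha'\le8Wh$ and $|v_{j+A}-v_j|\le C$. As $3$ and $5$ are coprime and $v$ is periodic, we may assume $|v_j|\le C$. It follows that $|u(p+w)-u(p)|\le C$ for all four bounding edges. By Definition \ref{admissible}(d), their vectors and $(W,0)$ generate $\Lambda_P$. Therefore
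\begin{equation}\label{almost}
|u(p+(P,0))-u(p)|\le C,\qquad|u(p+(0,1))-u(p)|\le C.
\end{equation}

Write $\partial_au(p)=u(p+(a,0))-u(p)$. The edge over $[3,4]$ has $w\in(1,0)+\Lambda_P$, so it gives $\partial_1u\ge-4B-C$. Together with (\ref{almost}) this yields $|\partial_au|\le9PB$ for $a=1,2$. A code edge has $w\in\Lambda_P$ and $d\in(a,0)+\Lambda_P$. So (\ref{interval}) and (\ref{almost}) give
$$|\partial_au(p)-t|\ge s-C.$$
By the choice of the code edges, $\partial_au(p)$ is within $C$ of one of the numbers $B(c_{i+a}-c_i)$.

Since $B$ is large, (C1) gives a unique $\pi(p)\in\Z/P$ with $|\partial_1u(p)-B\Delta_{\pi(p)}|\le C$. By (\ref{almost}), $\pi$ is invariant under $\Lambda_P$. The case $a=2$ and (C2) give $\pi(p+(1,0))=\pi(p)\pm1$. The sum of $P$ consecutive signs is odd and divisible by $P$, so all the signs agree. The reflection replaces $u(p)$ by $-u(-p)$ and reverses them. We may therefore assume $\pi(i,j)=i$, and the lemma follows.
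\end{proof}

\begin{lem}\label{decode}
In the situation of Lemma \ref{phase}, the sequences $x_\sigma(j)=x(i_\sigma,j+n_\sigma)$ solve the system.
\end{lem}

\begin{proof}
Let $E$ be the edge of a condition (S1), and let $p=(i,j)$ with $i\equiv i_\sigma$. Both $\phi_E(p+d)-t-\phi_E(p)$ and $\phi_E(p+w+d)-t-\phi_E(p+w)$ are at least $\sqrt B-C>0$. So (\ref{interval}) reads $\phi_E(p)+s\le\phi_E(p+q)-t$, that is,
\begin{equation}\label{data}
x(p)\le x(p+q)-\kappa_E(v_{j+A}-v_j)+\gamma,\qquad A=n_\tau-n_\sigma+\nu.
\end{equation}

Now take the two edges $E,E'$ of a link, so that $\gamma=0$. Add (\ref{data}) for $E$ at $p$ and for $E'$ at $p+q$. Then sum over $i\equiv i_\sigma\pmod P$, with $i$ taken modulo $W$. Since $q+q'\in P\Z\times\{0\}$, the terms in $x$ cancel, and we obtain
$$(\kappa_E-\kappa_{E'})(v_{j+A}-v_j)\le0\qquad\text{for all }j.$$
As $v$ is periodic, $v_{j+A}=v_j$, and all the inequalities that we added are equalities. Thus $x(p+q+q')=x(p)$ on the slot $i_\sigma$. By Definition \ref{admissible}(d), $x$ is invariant under $(P,0)$ on this slot. This applies to every slot, because every variable belongs to a link. Moreover, one link has $|A|=A_0$, which is coprime to $2h$. So $v$ is constant.

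Inequality (\ref{data}) is now condition (S1). For a ternary condition, take the three lattice points in the slots $i_1,i_2,i_3$, as in the proof of Lemma \ref{encode}. The values of $u$ at the first two differ by $B|c_{i_1}-c_{i_2}|$, up to an error $C$, and this lies between $1$ and $B$. So Lemma \ref{necessary}(c) applies. It gives (\ref{T1}) in cases (S2) and (S3), and (\ref{T2}) in case (S4), and these are the required conditions.
\end{proof}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{simulation}]
Take the system of Lemma \ref{normal}. Its list of special edges depends only on the $A_i$, so Lemma \ref{exists} provides $K_0$ for all sufficiently large $k$. The data $K_0,B,M,\eps$ are rational and do not depend on the $b_i$. They can therefore be built into the algorithm, which computes the constants $\gamma$ and then $K$.

Lemma \ref{global} gives $\delta_T^k(K)\le|K|$. If $\Gamma$ has an orbit, equality holds by Lemma \ref{encode}. If equality holds, then Lemmas \ref{global}--\ref{decode} give a solution of the system, and hence an orbit. For a periodic packing of density $|K|$, the last assertion of Lemma \ref{global} shows that the differences $x_\sigma-x_\tau$ are periodic. So the orbit is periodic.
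\end{proof}

\begin{proof}[Proof of Theorem \ref{aperiodic}]
Following the idea of \cite{kari1}, let
$$\Gamma=\{(x,2x):1\le x\le3\}\cup\{(x,x/3):3\le x\le6\}.$$
Every point of $[1,6]$ has a successor in $[1,6]$, so $\Gamma$ has an orbit by compactness. A periodic orbit would give $2^a=3^b$ with $a+b>0$, which is impossible. By Theorem \ref{simulation}, $\delta_T^k(K)=|K|$, and no periodic packing has this density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{undecidable}]
Hooper \cite{hooper} proved that no algorithm decides whether a given Turing machine is \emph{immortal}, that is, whether it runs forever from some state and some, possibly infinite, tape contents. By Theorem \ref{simulation}, it suffices to express immortality as the existence of an orbit, using matrices $A_i$ that do not depend on the machine.

Pad the alphabet to a power of $2$ with symbols on which the machine halts, and store the tape as two stacks of bits. Since counter machines are universal \cite{minsky}, there is one fixed program, with finitely many counters and with instructions to push and pop bits, that performs the following \emph{round}. It starts with the code $e$ of a machine in one counter, a state in a second counter, and zero in all the others. It carries out one step of that machine on the stacks, leaves the new state in a third counter, and reaches its last instruction. If the machine halts, or if the second counter does not hold a state, the last instruction is never reached.

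Add a clock counter that increases at every instruction. Let the last instruction start a new round, by loading $e$, moving the third counter into the second, and setting all other counters and the clock to zero. From $e$ we can compute a bound $N$ on all counters and the clock in any completed round, since there are only finitely many states and symbols.

Represent the counters and the clock by real coordinates in $[0,N]$, the current instruction by one further coordinate, and each stack by a coordinate in $[0,1]$. Pushing a bit $\beta$ is the relation $y'=(y+2\beta)/3$, and popping it is the inverse relation. A test for zero has two branches, in which the counter equals $0$ or is at least $1$. Each branch of each instruction is then a bounded polyhedron, and $e$ and $N$ occur only on the right sides of its inequalities. Let $\Gamma$ be the union of these polyhedra.

An immortal machine gives an infinite forward sequence in $\Gamma$, and hence an orbit by compactness. Conversely, in any orbit the clock forces a new round to start at least once in every $N+1$ steps. At the start of a round all counters other than the second are integers, so from the next round on all of them are. The orbit then follows the program exactly. Since $[0,\frac13]$ and $[\frac23,1]$ are disjoint, pushed bits are popped correctly. The bits popped from the original stacks, extended arbitrarily, define a tape on which the machine runs forever.
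\end{proof}

\begin{rem}
The number $\eps$ can be taken as small as we like. So the polygons in Theorems \ref{aperiodic} and \ref{undecidable} can be chosen arbitrarily close to a polygon whose only $k$-fold translative tiling is a lattice tiling.
\end{rem}

\end{document}
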